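# The closed subrepresentations of locally analytic Steinberg representations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Orlik and Schraen computed the composition factors of the locally analytic Steinberg representation of a split $p$-adic group, under restrictions on $p$. We determine its whole lattice of closed subrepresentations, and hence all its Jordan–Hölder series. We do this for every connected reductive group, every prime $p$ and every generalized Steinberg representation. Along the way we remove the restriction on $p$ from the Orlik–Strauch irreducibility theorem for $\mathcal O_{\rm alg}$.

## 1. Introduction

### 1.1 Notation

Let $F/\mathbb Q_p$ be finite, $\mathbf G$ a connected reductive $F$-group, $G=\mathbf G(F)$, and $E/F$ a finite extension splitting $\mathbf G$. Representations are locally $F$-analytic with coefficients in $E$. Locally $\mathbb Q_p$-analytic representations are included, by Weil restriction.

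Fix a maximal split torus $S$ and a minimal parabolic $P_\emptyset\supset S$, with simple relative roots $\Delta$. For $I\subset\Delta$ let $P_I$ be the standard parabolic, with Lie algebra $\mathfrak p_I=\mathfrak l_I\oplus\mathfrak n_I$ and opposite nilradical $\bar{\mathfrak n}_I$. Gothic letters denote Lie algebras tensored with $E$, and $U=U(\mathfrak g)$. We write $\operatorname{Ind}$ and $\operatorname{ind}$ for unnormalized locally analytic and smooth induction.

Let $\mathcal O^I$ be the category of finitely generated $U$-modules whose $\mathfrak p_I$-action integrates to an algebraic action of $\mathbf P_{I,E}$. It is a Serre subcategory of the finite length category $\mathcal O=\mathcal O^\emptyset$, and $\mathcal O^I\cap\mathcal O^J=\mathcal O^{I\cup J}$ [Hu, Ch. 9]. For simple $L\in\mathcal O$, let $I(L)$ be the largest $I$ with $L\in\mathcal O^I$.

Let $\mathcal F_P(M,\pi)$ be the Orlik–Strauch functor (§2.1), and put $\mathcal F(M)=\mathcal F_{P_\emptyset}(M,1)$. For $J\subset I$ put
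$$v^I_J=C^\infty(P_I/P_J)\Big/\sum_{J\subsetneq J'\subset I}C^\infty(P_I/P_{J'}).$$
For $L$ simple and any $K\subset\Delta$ put
$$C(L,K)=\mathcal F_{P_{I(L)}}\big(L,\ v^{I(L)}_{K\cap I(L)}\big).$$

Let $L(\lambda)$ be the irreducible algebraic representation of $\mathbf G_E$ of highest weight $\lambda$, relative to a Borel subgroup of $\mathbf P_{\emptyset,E}$. The generalized Verma modules and the *generalized locally analytic Steinberg representations* are
$$M_I=U\otimes_{U(\mathfrak p_I)}L(\lambda)^{\mathfrak n_I},\qquad V_I(\lambda)=\operatorname{Ind}_{P_I}^G(L(\lambda)^{\mathfrak n_I})^*\Big/\sum_{J\supsetneq I}\operatorname{Ind}_{P_J}^G(L(\lambda)^{\mathfrak n_J})^*.$$

### 1.2 Previous results

Consider the hypothesis

(H) $p>2$ if the absolute root system has a factor of type $B$, $C$ or $F_4$, and $p>3$ if it has a factor of type $G_2$.

- Orlik and Schraen [OSc] determined the composition factors of $V_\emptyset(\lambda)$, with multiplicities, for split $\mathbf G$ under (H).
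- He [He] extended the multiplicity computation to the locally $\mathbb Q_p$-analytic Steinberg representations of $\mathrm{GL}_n$ attached to Zelevinsky segments. In the introduction of [He], irreducibility of their socle appears as a hypothesis.
- Irreducibility of the $C(L,K)$ was proved under (H) by Orlik and Strauch [OSt] for split groups, and by Abe and Herzig [AH] in general. Ardakov and Schmidt [AS] obtain irreducibility results without (H) for modules attached to certain smooth Schubert varieties.
- Orlik [O2] proved that $\mathcal F$ is fully faithful for split groups. Schraen [Sch] analysed $\mathrm{GL}_3(\mathbb Q_p)$. For $\mathrm{GL}_n$, Breuil and Qian [BQ] and Qian [Q] computed many extension groups between these representations and between their constituents.

To my knowledge, the closed subrepresentations had not been classified beyond groups of small rank.

### 1.3 New results

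There is no hypothesis on $\mathbf G$ or $p$ below.

**Theorem A.** *Let $L\in\mathcal O$ be simple, $Q=P_{I(L)}$, and $\pi$ an admissible smooth representation of the Levi quotient of $Q$. Then $\tau\mapsto\mathcal F_Q(L,\tau)$ is a bijection from the subrepresentations of $\pi$ to the closed subrepresentations of $\mathcal F_Q(L,\pi)$.*

A **cube** in $M\in\mathcal O$ is a family $(N_K)_{K\subset\Delta}$ of submodules such that, for all $\alpha\notin K$,
$$N_{K\cup\{\alpha\}}\subset N_K\quad\text{and}\quad N_K/N_{K\cup\{\alpha\}}\in\mathcal O^{\{\alpha\}}.\tag{$*$}$$

**Theorem B.** *For every $M\in\mathcal O$ there is an anti-isomorphism of lattices $X\mapsto(N_K(X))_K$ from the closed subrepresentations of $\mathcal F(M)$ to the cubes in $M$. For $X\subset Y$,*
$$[Y/X:C(L,K)]=[N_K(X)/N_K(Y):L].\tag{1}$$

Let $W$ be the absolute Weyl group and $W_J$ the Weyl group of $\mathfrak l_J$. For $y\in W$, let $\operatorname{supp}(y)$ be the smallest $J\subset\Delta$ with $y\in W_J$. Let $m(y,w)=[M(y\cdot\lambda):L(w\cdot\lambda)]$ be the Kazhdan–Lusztig multiplicity in the Verma module $M(y\cdot\lambda)$. Fix $I$. For $K\supset I$ put
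$$D_K=\bigcap_{\alpha\in K\setminus I}\ker\big(M_I\to M_{I\cup\{\alpha\}}\big),\qquad D_I=M_I.$$

**Theorem C.**

1. *The closed subrepresentations of $V_I(\lambda)$ correspond bijectively, reversing inclusions, to the families of submodules $N_K\subset D_K$ $(I\subset K\subset\Delta)$ satisfying $(*)$.*
2. *Every constituent of $V_I(\lambda)$ is some $C(L,K)$ with $L=L(w\cdot\lambda)\in\mathcal O^I$ and $I\subset K\subset I(L)$. These representations are pairwise non-isomorphic, and*
$$[V_I(\lambda):C(L,K)]=[D_K:L]=\sum_{\substack{y\in W\\ I\cup\operatorname{supp}(y)=K}}(-1)^{\ell(y)+|K\setminus I|}\,m(y,w).$$
*If $\mathbf G$ is quasi-split and $I=\emptyset$, this is nonzero exactly when $K\subset\operatorname{supp}(w)$.*
3. *The socle and cosocle of $V_I(\lambda)$ are irreducible. They are $L(\lambda)^*\otimes v_I^\Delta$ and $C(\operatorname{soc}M_I,I)$ respectively.*

The main theorem of [OSc] is the alternating formula and non-vanishing criterion of part 2, for split $\mathbf G$ and $I=\emptyset$, under (H). We prove Theorems B and C in a setting that also includes the representations of [He] (§2.2). In particular, the socle hypothesis made there always holds.

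## 2. Preliminaries

Admissible locally analytic representations form an abelian category whose subobjects are the closed subrepresentations [ST2]. For $g\in G$, the twist ${}^gM$ is $M$ with $u\in U$ acting through $\operatorname{Ad}(g^{-1})u$.

Let $h$ be the derivative of a strictly dominant cocharacter of $S$. Each $M\in\mathcal O$ is the direct sum of its $h$-eigenspaces $M[j]$, $j\in\mathbb Z$. These are finite-dimensional and vanish for $j\gg0$.

Take the Bruhat–Tits group scheme of a special point in the apartment of $S$. Let $G_0$ be its group of integral points and $\Lambda\subset\operatorname{Lie}G$ its Lie algebra. Then $G=G_0P_\emptyset$, and $G_0$ contains representatives of the relative Weyl group. The lattice $\Lambda$ is $G_0$-stable and is the sum of its $S$-weight spaces [Ti, §3].

Let $U_n^\circ\subset U$ be the $O_E$-algebra generated by $p^n\Lambda$. It is Noetherian. Let $U_n$ be its $p$-adic completion with $p$ inverted. Then $U_n$ is flat over $U$, and $M_n:=U_n\otimes_UM$ is the completion of $M$ for any finitely generated $U_n^\circ$-lattice. The group $G_0$ acts on $U_n$ through $\operatorname{Ad}$.

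### 2.1 The functors

Let $P=P_I$ and $M\in\mathcal O^I$. Let $\pi$ be an admissible smooth representation of the Levi quotient of $P$, with its finest locally convex topology. Then $\mathcal F_P(M,\pi)$ is the space of maps $f:G\to\operatorname{Hom}_E(M,\pi)$ such that each $f(\cdot)(m)$ is locally analytic and
$$f(gq)(m)=q^{-1}f(g)(qm),\qquad \tfrac{d}{dt}\big|_{t=0}f(g\exp tx)(m)=f(g)(xm)$$
for $q\in P$ and $x\in\operatorname{Lie}G$. The group $G$ acts by left translation.

If $A\subset M$ is a finite-dimensional $P$-stable generating subspace, restriction to $A$ identifies $\mathcal F_P(M,\pi)$ with a closed subrepresentation of the admissible representation $\operatorname{Ind}_P^G(A^*\otimes\pi)$. Equality holds for $M=U\otimes_{U(\mathfrak p_I)}A$.

If $J\supset I$ and $M\in\mathcal O^J$, then
$$\mathcal F_{P_I}(M,\pi)=\mathcal F_{P_J}(M,\operatorname{ind}_{P_I}^{P_J}\pi).\tag{2}$$
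The identification sends $f$ to $\tilde f$, where $\tilde f(g)(m)(q)=f(gq)(q^{-1}m)$. These formal properties ([OSt, §4], [AH]) do not involve (H).

The algebra $C^\infty(G/P)$ acts on $\mathcal F_P(M,\pi)$ and commutes with $\mathfrak g$. We identify $C^\infty(G/P)$-modules with sheaves on the profinite set $G/P$ [BZ, 1.14].

Let $\mathcal E$ be the space of germs of analytic functions at $1\in G$, with $U$ acting by right derivatives. Put $M^{\rm an}=\operatorname{Hom}_U(M,\mathcal E)$. Evaluation at $1$ embeds $M^{\rm an}$ in the full dual $M^*$.

**Lemma 2.1.**

(a) *The map $f\mapsto f(g)$ identifies the stalk of $\mathcal F_P(M,\pi)$ at $gP$ with ${}^g(M^{\rm an})\otimes\pi$.*

(b) *$\mathcal F_P$ is exact in both arguments.*

(c) *$M^{\rm an}$ contains every $M[j]^*$, and $h-k$ is bijective on $M^*/M^{\rm an}$ for every $k\in\mathbb Z$.*

*Proof.* (a) We may take $g=1$. If $M=U\otimes_{U(\mathfrak p_I)}A$, both sides are the germs of analytic $A^*\otimes\pi$-valued functions on the opposite unipotent radical. Both sides are left exact in $M$, and every $M$ has a presentation by such modules.

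(b) Taylor expansion gives $\mathcal E=\varinjlim U_n'$, where the prime denotes the continuous dual. So $M^{\rm an}=\varinjlim M_n'$. This is exact in $M$, by flatness and Hahn–Banach. Now use (a).

(c) First let $M=U\otimes_{U(\mathfrak p_\emptyset)}A$. In exponential coordinates on $\bar{\mathfrak n}_\emptyset$, the spaces $\bigoplus_jM[j]^*\subset M^{\rm an}\subset M^*$ are the polynomials, convergent series and formal series with values in $A^*$.

Let $\theta$ be the operator on $M^*=\prod M[j]^*$ that inverts $h-k$ on each factor where $h-k$ is nonzero, and is zero on the remaining factor. It multiplies a weight monomial of degree $d$ by zero or by the inverse of an integer of size $O(d+1)$. This scalar has $p$-adic absolute value $O(d+1)$. Hence $\theta$ preserves $M^{\rm an}$, and it inverts $h-k$ on the quotient.

For a quotient $\bar M$ of $M$ we have $\bar M^{\rm an}=\bar M^*\cap M^{\rm an}$, and $\theta$ preserves $\bar M^*$. The general case follows. ∎

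### 2.2 The smooth input

Write $r_I$ for the unnormalized Jacquet functor of $P_I$. Fix $I_0\subset\Delta$ and an irreducible smooth representation $\sigma$ of the Levi quotient of $P_{I_0}$. For each $J\supset I_0$ fix an irreducible subrepresentation $\sigma_J\subset\operatorname{ind}_{P_{I_0}}^{P_J}\sigma$. Put
$$i^I_J=\operatorname{ind}_{P_J}^{P_I}\sigma_J\subset i^I_{I_0}\qquad(I_0\subset J\subset I).$$
We assume the following for all $I\supset I_0$.

- **(S1)** $i^I_{I_0}$ is multiplicity free, with distinct absolutely irreducible constituents $v^I_J$ indexed by $I_0\subset J\subset I$. The constituents of $i^I_J$ are the $v^I_K$ with $K\supset J$. A subrepresentation of $i^I_{I_0}$ having $v_J^I$ as a constituent contains $i^I_J$.
- **(S2)** $v^I_J$ occurs only once in $r_I(i^\Delta_{I_0})$.
- **(S3)** Smooth extensions of $v^I_J$ by $v^I_{J'}$ split if $|J\triangle J'|\ge2$, where $\triangle$ is the symmetric difference.

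By (S1), $v^I_J=i^I_J/\sum_{K\supsetneq J}i^I_K$, and every nonzero subrepresentation of $i^I_{I_0}$ contains $\sigma_I$. By exactness of induction, the constituents of $\operatorname{ind}_{P_I}^Gv^I_J$ are the $v^\Delta_K$ with $K\cap I=J$.

These properties are known in two cases.

*The main case: $I_0=\emptyset$ and all $\sigma_J=1$.* This is the setting of §1. Properties (S1) and (S2) are Casselman's theory [BW, X.3–X.4]. The point is that the minimal Jacquet module of $C^\infty(G/P_\emptyset)$ consists of distinct characters. In particular $i^I_J$ has a unique irreducible quotient, because its contragredient embeds in a regular principal series. Property (S3) follows from Orlik's computation [O1], which gives $\operatorname{Ext}^i(v^I_J,v^I_{J'})=0$ for $i<|J\triangle J'|$.

*Zelevinsky segments.* Here $\mathbf G$ is a Weil restriction of $\mathrm{GL}_{rk}$, and $P_{I_0}$ has $k$ blocks of size $r$. The representation $\sigma$ is absolutely irreducible and cuspidal, and $\operatorname{ind}\sigma$ is the normalized induction of a segment. We take $\sigma_J$ to be the socle of $\operatorname{ind}_{P_{I_0}}^{P_J}\sigma$. This is the setting of [He]. Properties (S1) and (S2) are in [Ze, §2]. Property (S3) follows from the same vanishing of Ext groups, proved in [Da, §2.1], and the Künneth formula.

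In §§4.2–6, all subsets $I,J,K$ contain $I_0$, all modules lie in $\mathcal O^{I_0}$, and $\mathcal F(M)=\mathcal F_{P_{I_0}}(M,\sigma)$. Cubes are indexed by $K\supset I_0$. We define $C(L,K)$ as before, and
$$V_I(\lambda)=\mathcal F_{P_I}(M_I,\sigma_I)\Big/\sum_{J\supsetneq I}\mathcal F_{P_J}(M_J,\sigma_J).$$

## 3. Proof of Theorem A

As in [OSt], we separate the twists of a simple Banach module. Lemma 3.1 is the weight argument of Féaux de Lacroix [Fe]. The new step is Lemma 3.2, which replaces the explicit computations that required (H).

Fix a simple $L\in\mathcal O$. Put $Q=P_{I(L)}$ and $V=\mathcal F_Q(L,\pi)$.

**Lemma 3.1.** *For large $n$, $L_n$ is the completed orthogonal direct sum of the $L[j]$. It is a simple $U_n$-module with endomorphism ring $E$.*

*Proof.* Choose a lattice $A^\circ$ in the top nonzero $L[j]$. For large $n$ it is stable under $p^n(\Lambda\cap\mathfrak p_\emptyset)$. By PBW, $L^\circ=U_n^\circ A^\circ$ is then spanned by monomials in $p^n(\Lambda\cap\bar{\mathfrak n}_\emptyset)$ applied to $A^\circ$. So $L^\circ$ is a direct sum of finitely generated $O_E$-lattices in the $L[j]$. This proves the first claim. In particular all $h$-eigenvectors of $L_n$ lie in $L$, so $\operatorname{End}(L_n)=\operatorname{End}(L)=E$.

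Let $y=\sum y_j\in L_n$ be nonzero. The characteristic function of $k+p^a\mathbb Z_p$ is a uniform limit of polynomials on $\mathbb Z_p$. Hence the closure of $E[h]y$ contains $\sum_{j\equiv k\ (p^a)}y_j$. Letting $a\to\infty$, it contains $y_k$.

As $L$ is simple, $U_ny$ is therefore dense. It thus contains elements congruent modulo $p\widehat{L^\circ}$ to a basis of $A^\circ$. By $p$-adic completeness these elements generate $L_n$. ∎

Put $\Sigma_n=\{g\in G_0:{}^g(L_n)\cong L_n\}$.

**Lemma 3.2.** *If $\Gamma\subset G_0$ is an open subgroup containing $Q\cap G_0$, then $\Sigma_n\subset\Gamma$ for large $n$. Moreover, for $g\in G$, we have ${}^gL\cong L$ if and only if $g\in Q$.*

*Proof.* Call two $U$-modules $N,N'$ equivalent if $N_n\cong N'_n$ for all $n$. For each $g\in G$ there is $c$ such that $\operatorname{Ad}(g)$ extends to maps $U_{n+c}\to U_n$. The module $({}^gN)_n$ is the base change of $N_{n+c}$ along this map. So $G$ acts on equivalence classes.

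The stabilizer of the class of $L$ is a subgroup of $G$ containing $Q$. By the theory of Tits systems, it equals $P_J$ for some $J\supset I(L)$.

Let $\alpha\in J$, and represent $s_\alpha$ by an element of $G_0$. This element lies in every $\Sigma_n$. By Lemma 3.1, the set of $S$-weights of $L$ is therefore $s_\alpha$-stable. For a weight $\nu$ and large $k$, the character $s_\alpha(\nu-k\alpha)=s_\alpha\nu+k\alpha$ is not a weight. So $\nu-k\alpha$ is not a weight either. Thus $\mathfrak g_{-\alpha}$ acts locally nilpotently, which means $\alpha\in I(L)$.

The stabilizer is therefore $Q$. This proves the second assertion, and also $\bigcap_n\Sigma_n=Q\cap G_0$.

Base change gives $\Sigma_{n+1}\subset\Sigma_n$. For small $x\in\operatorname{Lie}G$, the automorphism $\operatorname{Ad}(\exp x)$ of $U_n$ is conjugation by the unit $\sum x^k/k!$. So $\Sigma_n$ is an open subgroup, hence closed. The compact sets $\Sigma_n\setminus\Gamma$ decrease and have empty intersection, so they are eventually empty. ∎

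Let $u\mapsto u^\top$ be the antipode of $U$. Then $(u^\top f)(g)=f(g)\circ\operatorname{Ad}(g^{-1})u$ for $f\in V$.

**Lemma 3.3.** *Let $f_1,\dots,f_r\in V$. There is a finite-dimensional $\pi_0\subset\pi$ such that the following holds for all large $n$, all compact open subgroups $H\subset G_0$ small enough in terms of $n$, and all $g\in G_0$.*

*Each $f_j(g)$ extends to a continuous map $L_n\to\pi_0$. For each $\mu\in V'$ there is $\xi\in L_n\otimes\pi_0^*$ such that*
$$\mu(1_{gHQ}\cdot u^\top f_j)=\langle f_j(g),\operatorname{Ad}(g^{-1})(u)\,\xi\rangle\qquad(u\in U,\ 1\le j\le r).$$

*Proof.* Let $A\subset L$ be nonzero, finite-dimensional and $Q$-stable. By compactness there is a finite-dimensional $\pi_0$ with $f_j(\cdot)(m)\in C^{\rm an}(G_0,\pi_0)$ for all $m\in A$. By differentiation, the same holds for all $m\in L$.

Let $x_1,\dots,x_d$ be a basis of $\Lambda$, and put $e(t)=\exp(t_1x_1)\cdots\exp(t_dx_d)$. Right translation on $C^{\rm an}(G_0,\pi_0)$ is locally analytic. So there is $n_0$ such that
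$$f(\,\cdot\,e(t))(m)=\sum_{a\in\mathbb N^d}\frac{t^a}{a!}\,f(\cdot)(x^am)$$
in this space, for $t\in p^{n_0}O_F^d$, $m\in A$ and $f=f_j$. Left derivatives are continuous, so the formula holds for all $f\in\sum_jUf_j$.

The terms of the series are bounded in the supremum norm. Hence, for $n\ge n_0$, the map $f(g)$ is bounded on $U_n^\circ m$ for each $m\in A$, and so extends continuously to $L_n$.

Take $H\subset e(p^{n+2}O_F^d)$. Then $\iota(e(t))=\sum t^ax^a/a!$ defines a locally analytic map $\iota:H\to U_n$. For the same $f$ we have
$$f(gy)(m)=f(g)(\iota(y)m)\qquad(y\in H,\ m\in A).$$

The map $f\mapsto(y\mapsto f(gy)|_A)$ embeds $1_{gHQ}V$ topologically in $C^{\rm an}(H,A^*\otimes\pi)$, since $H\to gHQ/Q$ has a locally analytic section. Extend the restriction of $\mu$ to this larger space by Hahn–Banach. On $C^{\rm an}(H,E)\otimes A^*\otimes\pi_0$, the extension is a finite sum $\sum\delta_k\otimes m_k\otimes\phi_k$, with distributions $\delta_k$.

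Distributions can be evaluated on Banach-valued locally analytic functions [ST1, Thm. 2.2]. The element $\xi=\sum\delta_k(\iota)m_k\otimes\phi_k$ has the required property. ∎

**Step 1: every closed $\mathfrak g$-stable subspace $X\subset V$ is stable under $C^\infty(G/Q)$.**

Let $f\in X$, let $\Omega\subset G/Q$ be compact open, and let $\mu\in V'$ vanish on $X$. By Hahn–Banach it suffices to show $\mu(1_\Omega f)=0$.

Let $\Gamma$ be the stabilizer, under right translation, of the preimage of $\Omega$ in $G_0$. It is open and contains $Q\cap G_0$. Take $n$ large, so that $\Sigma_n\subset\Gamma$. Take $H\subset\Gamma$ small and normal in $G_0$. Write $G=\bigsqcup g_iHQ$ with $g_i\in G_0$. Each piece lies over $\Omega$ or over its complement.

Lemma 3.3 gives an element $\xi=(\xi_i)$ of the semisimple $U_n$-module $\bigoplus_i{}^{g_i}(L_n)\otimes\pi_0^*$. Since $\mu(u^\top f)=0$ for all $u\in U$, the linear form
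$$(\eta_i)\mapsto\sum_i\langle f(g_i),\eta_i\rangle$$
vanishes on $U\xi$. By continuity it vanishes on $U_n\xi$.

If $g_iQ\in\Omega$ and $g_jQ\notin\Omega$, then $g_i^{-1}g_j\notin\Gamma$. So the simple modules ${}^{g_i}(L_n)$ and ${}^{g_j}(L_n)$ are not isomorphic. Hence $U_n\xi$ contains the projection of $\xi$ to the summands with $g_iQ\in\Omega$. The value of the linear form on this projection is $\mu(1_\Omega f)$, which is therefore zero.

**Step 2: conclusion.**

Let $X$ be closed and $G$-stable. Then $\tau=\sum_{f\in X}f(1)(L)$ is a subrepresentation of $\pi$, and $X\subset\mathcal F_Q(L,\tau)$.

Let $f_0\in\mathcal F_Q(L,\tau)$. As $f_0(1)(L)$ is finite-dimensional, there are $f_1,\dots,f_r\in X$ with $f_0(1)(L)\subset\sum_{j\ge1}f_j(1)(L)$. Apply Lemma 3.3 to $f_0,\dots,f_r$, with $g=1$ and any $\mu$ vanishing on $X$.

By Lemma 3.1, $U_n\xi=L_n\otimes\Psi$ for a subspace $\Psi\subset\pi_0^*$. By Step 1, $\Psi$ kills $f_j(1)(L)$ for $j\ge1$. It therefore kills $f_0(1)(L)$, and $\mu(1_{HQ}f_0)=0$. Thus $1_{HQ}f_0\in X$.

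Applying this to the translates of $f_0$ shows that $f_0$ agrees locally on $G/Q$ with elements of $X$. Step 1 and compactness give $f_0\in X$. So $X=\mathcal F_Q(L,\tau)$. Finally, Lemma 2.1 shows that $\tau$ is determined by $\mathcal F_Q(L,\tau)$. ∎

## 4. Extensions between constituents

For $\mathrm{GL}_n$, results closely related to Propositions 4.3 and 4.4 are in [BQ]. We work with Lie algebra homology of stalks, which applies to all groups.

### 4.1 Homology

Let $P'=P_{I'}$ and $N\in\mathcal O^{I'}$. For an admissible representation $V$, put
$$H_i(N,V)=H_i(\mathfrak g,N\otimes_EV),$$
taken without any topology. The group $P'$ acts diagonally.

This action is smooth. Indeed, a cycle $z$ lies in $\bigwedge^i\mathfrak g\otimes A\otimes V$ for a finite-dimensional $P'$-stable $A\subset N$. For small $x\in\operatorname{Lie}P'$, the series $z'=\sum_{k\ge0}x^kz/(k+1)!$ converges there to a cycle. Then $\exp(x)z-z=xz'$, which is a boundary because $\mathfrak g$ acts trivially on homology.

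**Lemma 4.1.** *$H_i(N,\mathcal F_P(M,\pi))$ is a $P'$-equivariant sheaf on $G/P$. Evaluation at $g$ identifies its stalk at $gP$ with*
$$H_i\big(\mathfrak g,N\otimes({}^gM)^*\big)\otimes{}^g\pi=\operatorname{Ext}^i_U(N,{}^gM)^*\otimes{}^g\pi.$$
*The stabilizer $P'\cap gPg^{-1}$ acts trivially on the first factor.*

*Proof.* By the Bruhat decomposition we may assume that $g$ normalizes $S$. Taking stalks is exact, so by Lemma 2.1(a) the stalk is $H_i(\mathfrak g,N\otimes{}^g(M^{\rm an}))\otimes{}^g\pi$.

The element $\operatorname{Ad}(g)h$ is diagonalizable on $\bigwedge^\bullet\mathfrak g\otimes N$, with integer eigenvalues. By Lemma 2.1(c) it acts bijectively on the complex $\bigwedge^\bullet\mathfrak g\otimes N\otimes{}^g(M^*/M^{\rm an})$. It also acts by zero on homology. So this complex is acyclic, and we may replace $M^{\rm an}$ by $M^*$.

To identify the result with the dual of Ext, resolve $N$ by free modules $U\otimes_EA_i$, with $A_i$ finite-dimensional algebraic representations of $P'$. This also shows that the connected group $\mathbf P'\cap g\mathbf Pg^{-1}$ acts algebraically on the Ext group. Its Lie algebra lies in $\mathfrak g$ and so acts by zero. The action is therefore trivial. ∎

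From now on $L,L'$ are simple, with $I=I(L)$, $I'=I(L')$, $Q=P_I$ and $Q'=P_{I'}$.

**Corollary 4.2.**

(a) *$H_0(L',\mathcal F_Q(L,\pi))=0$ if $L'\not\cong L$. The map $m\otimes f\mapsto f(1)(m)$ is an isomorphism $H_0(L,\mathcal F_Q(L,\pi))\cong\pi$.*

(b) *$\operatorname{Hom}_G(\mathcal F_Q(L,\pi),\mathcal F_{Q'}(L',\pi'))$ is zero if $L\not\cong L'$, and equals $\operatorname{Hom}_Q(\pi,\pi')$ if $L=L'$.*

(c) *If an irreducible representation $\pi'$ of the Levi quotient of $Q'$ is a quotient of $H_1(L',\mathcal F_Q(L,\pi))$, then it is a subquotient of $r_{I'}(\operatorname{ind}_Q^G\pi)$.*

*Proof.* (a) Suppose $L'\cong{}^gL$. Lemma 3.2 gives $Q'=gQg^{-1}$. Since both parabolics are standard, $Q'=Q$ and $g\in Q$, so $L'\cong L$. Now apply Lemma 4.1.

(b) A $G$-map $\phi$ is determined by the values $\phi(f)(1)(m)$, hence by $H_0(L',\phi)$. Apply (a).

(c) Filter by supports along the finitely many $Q'$-orbits on $G/Q$. By Lemma 4.1 and [BZ, 2.23], each graded piece of $H_1$ is a sum of copies of $\text{c-ind}_{Q'\cap gQg^{-1}}^{Q'}{}^g\pi$. This is the corresponding graded piece of $\operatorname{ind}_Q^G\pi$. So $\pi'$ is a $Q'$-subquotient of $\operatorname{ind}_Q^G\pi$. Now use exactness of $r_{I'}$. ∎

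### 4.2 Two propositions

By Theorem A and Corollary 4.2(b), $C(L,K)$ is irreducible with endomorphism ring $E$. Its isomorphism class determines, and is determined by, the pair $(L,K\cap I(L))$.

We say that an irreducible representation **has type $K$** if it is isomorphic to $C(L,K)$ for some $L$. It may have several types. By (2), $\mathcal F(L)=\mathcal F_Q(L,i^I_{I_0})$ has exactly one constituent of each type.

**Proposition 4.3.** *Let $0\to L\to M\to L'\to0$ be nonsplit, and let $X\subset\mathcal F(M)$ be a closed subrepresentation. If the image of $X$ in $\mathcal F(L)$ has the constituent $C(L,K)$, then $X\cap\mathcal F(L')$ has the constituent $C(L',K)$.*

*Proof.* Put $J=K\cap I$ and $J'=J\cap I'$. By Theorem A and (S1), the image of $X$ contains $Y=\mathcal F_{P_J}(L,\sigma_J)$. Shrinking $X$, we may assume that the image equals $Y$. By Theorem A, $X\cap\mathcal F(L')=\mathcal F_{Q'}(L',\pi')$ for some $\pi'\subset i^{I'}_{I_0}$.

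Using the connecting homomorphism for $\mathcal F(M)$, form
$$\partial:H_1(L',Y)\to H_1(L',\mathcal F(L))\to H_0(L',\mathcal F(L'))=i^{I'}_{I_0}=\operatorname{ind}_{P_{J'}}^{Q'}i^{J'}_{I_0}.$$
By naturality, $\partial$ factors through the connecting homomorphism for $X$. So its image lies in $\pi'$.

The map $\partial$ is $Q'$-equivariant and $C^\infty(G/P_J)$-linear. On the target, this algebra acts by restriction to the closed subset $Q'/P_{J'}$ of $G/P_J$. The image is thus an equivariant subsheaf on $Q'/P_{J'}$. So it equals $\operatorname{ind}_{P_{J'}}^{Q'}\tau$ for some subrepresentation $\tau\subset i^{J'}_{I_0}$.

Next we show $\partial\ne0$. Evaluation at $1$ maps the exact sequence for $\mathcal F(M)$ to that for $M^*\otimes\sigma$. So $\partial$ followed by evaluation at $1$ is the composite
$$H_1(L',Y)\twoheadrightarrow\operatorname{Ext}^1_U(L',L)^*\otimes\sigma_J\longrightarrow\sigma.$$
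The first map is passage to the stalk (Lemma 4.1). The second is $\phi\otimes v\mapsto\pm\phi([M])\,v(1)$. It is nonzero because $[M]\ne0$.

Hence $\tau\ne0$, so $\tau\supset\sigma_{J'}$ and $\pi'\supset i^{I'}_{J'}$. As $J'\subset K\cap I'$, the representation $\pi'$ has the constituent $v^{I'}_{K\cap I'}$. ∎

**Proposition 4.4.** *Let $0\to C'\to Z\to C\to0$ be a nonsplit sequence of admissible representations, with $C=\mathcal F_Q(L,v^I_J)$ and $C'=\mathcal F_{Q'}(L',v^{I'}_{J'})$. Then $C$ has a type $K$ and $C'$ has a type $K'$ with $|K\triangle K'|\le1$.*

*Proof.* Suppose not. Put $\pi'=v^{I'}_{J'}$, and consider the connecting map $\partial:H_1(L',C)\to H_0(L',C')=\pi'$.

Suppose $\partial\ne0$. By Corollary 4.2(c), $\pi'$ occurs in $r_{I'}(v^\Delta_K)$ for some $K$ with $K\cap I=J$. An irreducible subrepresentation of $\operatorname{ind}_{Q'}^G\pi'$ is some $v^\Delta_{K'}$ with $K'\cap I'=J'$. By Frobenius reciprocity, $\pi'$ also occurs in $r_{I'}(v^\Delta_{K'})$. Then (S2) gives $K=K'$, contrary to our assumption.

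So $\partial=0$, and $\tau=H_0(L',Z)$ is a smooth extension of $H_0(L',C)$ by $\pi'$.

If $L\not\cong L'$, then $\tau=\pi'$. If $L\cong L'$, then $\tau$ is an extension of $v^I_J$ by $v^I_{J'}$ with $|J\triangle J'|\ge2$. The unipotent radical of $Q'$ is a union of compact groups, so it acts trivially on $\tau$. By (S3) the extension splits. In both cases there is a $Q'$-equivariant retraction $\rho:\tau\to\pi'$.

We check that $z\mapsto\rho(m\otimes z)$ is continuous for each $m\in L'$. A finite presentation of $L'$, with $m$ among the generators, expresses $\tau$ as the cokernel of a continuous map $Z^a\to Z^b$. The space $\tau$ has countable dimension. Give it the finest locally convex topology and choose a linear section $\tau\to Z^b$. The resulting map $Z^a\oplus\tau\to Z^b$ is a continuous surjection of spaces of compact type. It is open by the open mapping theorem [S, Prop. 8.8]. So $Z^b\to\tau$ is continuous, as required.

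By Frobenius reciprocity, the formula $f_z(g)(m)=\rho(m\otimes g^{-1}z)$ now defines a continuous $G$-map $Z\to\mathcal F_{Q'}(L',\pi')=C'$. It is the identity on $C'$. So the sequence splits, a contradiction. ∎

## 5. Proof of Theorem B

For $N\subset M$ write $N^\perp=\mathcal F(M/N)\subset\mathcal F(M)$. The representation $\mathcal F(M)$ has finite length, and each of its constituents has some type.

### Step 1: construction of $N_K(X)$

Consider the category of admissible representations of finite length. Let $q_K$ be the quotient functor by the Serre subcategory of objects with no constituent of type $K$. Put $\Phi=q_K\circ\mathcal F$.

The functor $\Phi$ is exact and contravariant. It sends simple modules to simple objects, and it is bijective on morphisms between simple modules. Every subobject of $q_K(V)$ comes from a subobject of $V$. So Proposition 4.3 says that $\Phi$ sends a nonsplit extension of two simple modules to a nonsplit extension.

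We claim that $N\mapsto\Phi(M/N)$ is a bijection from the submodules of $M$ to the subobjects of $\Phi(M)$. It is injective because $\Phi$ is exact and kills no nonzero module. We prove surjectivity by induction on the length of $M$.

First let $Z\subset\Phi(M)$ be simple. Choose a maximal submodule $N_1\subset M$, and suppose $Z\ne\Phi(M/N_1)$. By induction, the image of $Z$ in $\Phi(N_1)$ is $\Phi(N_1/N_2)$, with $N_1/N_2$ simple. Then
$$\Phi(M/N_2)=\Phi(M/N_1)\oplus Z.$$
Hence $M/N_2$ splits. Relative to a splitting, $Z$ is the graph of a morphism $\Phi(N_1/N_2)\to\Phi(M/N_1)$. This morphism comes from a module map, so $Z$ has the required form.

A general nonzero subobject contains a simple one, say $\Phi(M/N)$. Apply the induction hypothesis to its image in $\Phi(N)$. This proves the claim.

Define $N_K(X)$ by $q_K(X)=\Phi(M/N_K(X))$. Exactness of $q_K$ gives formula (1) and
$$\begin{gathered}N_K(N^\perp)=N,\qquad N_K(X+Y)=N_K(X)\cap N_K(Y),\\ N_K(X\cap Y)=N_K(X)+N_K(Y).\end{gathered}\tag{3}$$
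Write $\mathbf N(X)=(N_K(X))_K$. If $\mathbf N(X)\supset\mathbf N(Y)$, then $X/(X\cap Y)$ has no constituents, by (1) and (3). So $X\subset Y$. In particular $X\mapsto\mathbf N(X)$ is injective.

We record one example. Let $M\in\mathcal O^J$. By (2) and (S1), the subrepresentation $\mathcal F_{P_J}(M,\sigma_J)\subset\mathcal F(M)$ contains all constituents of type $K$ if $K\supset J$, and none otherwise. Therefore
$$N_K\big(\mathcal F_{P_J}(M,\sigma_J)\big)=\begin{cases}0&\text{if }K\supset J,\\ M&\text{otherwise.}\end{cases}\tag{4}$$

### Step 2: $\mathbf N(X)$ is a cube

Put $K'=K\cup\{\alpha\}$, $N=N_K(X)$ and $N'=N_{K'}(X)$.

Suppose $N'\not\subset N$. Choose $N\subset N''\subset N+N'$ with $L=N''/N$ simple, and put $Y=(X\cap N^\perp)+N''^\perp$. By (3), $N_K(Y)=N$ and $N_{K'}(Y)=N''$. So the subrepresentation $Y/N''^\perp$ of $\mathcal F(L)$ has the constituent $C(L,K)$ but not $C(L,K')$. This contradicts Theorem A and (S1). Hence $N'\subset N$.

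If $L$ is simple and $\alpha\notin I(L)$, then $C(L,K)=C(L,K')$. By (1), $[M/N:L]=[M/N':L]$. So $L$ is not a constituent of $N/N'$, and $N/N'\in\mathcal O^{\{\alpha\}}$.

### Step 3: two adjacent entries of a cube can be realized

*Let $\mathbf N$ be a cube and $|K_1\triangle K_2|\le1$. Then there is a closed subrepresentation $R$ with $N_{K_i}(R)=N_{K_i}$ for $i=1,2$.*

If $K_1=K_2$, take $R=N_{K_1}^\perp$. Otherwise the two sets are $K$ and $K'=K\cup\{\alpha\}$. The module $N=N_K/N_{K'}$ lies in $\mathcal O^J$ for $J=I_0\cup\{\alpha\}$. Let $R$ be the preimage in $N_{K'}^\perp$ of
$$\mathcal F_{P_J}(N,\sigma_J)\subset\mathcal F(N)=N_{K'}^\perp/N_K^\perp.$$
By (4), $R$ has the required property.

### Step 4: every cube is realized

Cubes form a modular lattice under componentwise sum and intersection. Suppose some cube is not of the form $\mathbf N(X)$. Choose an unrealized cube $\mathbf N$ and closed subrepresentations $X\subset Y$ such that
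$$\mathbf N(X)\supset\mathbf N\supset\mathbf N(Y),$$
with the length of $Y/X$ minimal among all such triples.

*The length is at least two.* It is clearly not zero. Suppose $Y/X=C(L,J)$. Then $N_K(X)/N_K(Y)$ is $L$ when $K\cap I(L)=J\cap I(L)$, and is zero otherwise. By $(*)$, the number $[N_K(X)/N_K:L]$ depends only on $K\cap I(L)$. So $\mathbf N$ equals $\mathbf N(X)$ or $\mathbf N(Y)$, a contradiction.

*For every closed subrepresentation $T$ with $X\subsetneq T\subsetneq Y$,*
$$\mathbf N+\mathbf N(T)=\mathbf N(X),\qquad\mathbf N\cap\mathbf N(T)=\mathbf N(Y).\tag{5}$$
Indeed, $\mathbf N+\mathbf N(T)$ lies between $\mathbf N(X)$ and $\mathbf N(T)$. By minimality it equals $\mathbf N(X')$ for some $X\subset X'\subset T$. Minimality applied to the triple $(\mathbf N,X',Y)$ gives $X'=X$. The second equality is proved in the same way.

In a modular lattice, two comparable complements of the same element are equal. So no two distinct such $T$ are comparable, and $Y/X$ has length two.

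By (5), $N_K(X)/N_K\cong N_K(T)/N_K(Y)$ and $N_K/N_K(Y)\cong N_K(X)/N_K(T)$. Hence, for every such $T$,
$$\begin{aligned}Y/T\text{ has type }K&\iff N_K\ne N_K(X),\\ T/X\text{ has type }K&\iff N_K\ne N_K(Y).\end{aligned}\tag{6}$$

Fix $T$. We claim that $Y/T$ has a type $K_1$ and $T/X$ has a type $K_2$ with $|K_1\triangle K_2|\le1$. If $Y/X$ is nonsplit, this is Proposition 4.4. If it splits, there is $T'$ with $Y/T'\cong T/X$. By (6), $Y/T$ and $Y/T'$ have the same types, so we can take $K_1=K_2$.

Take $R$ from Step 3 and put $T''=(X+R)\cap Y$. By (3), $N_{K_i}(T'')=N_{K_i}$ for $i=1,2$. By (6), $T''$ is neither $X$ nor $Y$. Then (5) gives
$$N_{K_1}(X)=N_{K_1}+N_{K_1}(T'')=N_{K_1},$$
which contradicts (6). This proves Theorem B. ∎

## 6. Proof of Theorem C

**Part 1.** Apply Theorem B to $M=M_I$. For $J\supset I$ put $Y_J=\mathcal F_{P_J}(M_J,\sigma_J)\subset\mathcal F(M_I)$. By (4), $N_K(Y_J)$ is $\ker(M_I\to M_J)$ if $K\supset J$, and is $M_I$ otherwise.

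Put $X=\sum_{J\supsetneq I}Y_J$, so that $V_I(\lambda)=Y_I/X$. For $K\supset I$ we have $N_K(Y_I)=0$ and, by (3), $N_K(X)=D_K$. For all other $K$, both are $M_I$.

A family as in the statement extends to a cube by putting $N_K=M_I$ for $K\not\supset I$, because $M_I\in\mathcal O^I$. So these families are exactly the cubes between $\mathbf N(Y_I)$ and $\mathbf N(X)$. This proves part 1. By (1), the subrepresentation attached to $(N_K)$ contains $C(L,K)$ with multiplicity $[D_K/N_K:L]$.

**Part 2.** Formula (1) and §4.2 give everything up to the equality with $[D_K:L]$.

The kernel of $M(\lambda)\to M_J$ is the sum of the $M(s\cdot\lambda)$ over the simple reflections $s\in W_J$. Identify $M(\lambda)$ with the enveloping algebra of the negative nilradical. Each $M(s\cdot\lambda)$ is then the left ideal generated by a power of a simple root vector.

Every such ideal is spanned by a subset of the canonical basis [Lu, Thm. 14.3.2]. So one weight basis is compatible with all these submodules, and inclusion–exclusion gives
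$$\operatorname{ch}D_K=\sum_{I\subset J\subset K}(-1)^{|J\setminus I|}\operatorname{ch}M_J.$$

Now insert $\operatorname{ch}M_J=\sum_{y\in W_J}(-1)^{\ell(y)}\operatorname{ch}M(y\cdot\lambda)$ [Hu, 9.6], as in [OSc]. For fixed $y$, the sum of $(-1)^{|J\setminus I|}$ over $I\cup\operatorname{supp}(y)\subset J\subset K$ vanishes unless $I\cup\operatorname{supp}(y)=K$. This gives the alternating formula.

Let $\mathbf G$ be quasi-split and $I=\emptyset$, so that $M_\emptyset=M(\lambda)$. We have $\alpha\in\operatorname{supp}(w)$ exactly when $s\le w$ for some simple reflection $s\in W_{\{\alpha\}}$. In that case $\ker(M_\emptyset\to M_{\{\alpha\}})$ contains the submodule $M(w\cdot\lambda)$. Otherwise this kernel has no constituent $L(w\cdot\lambda)$. The non-vanishing criterion follows.

**Part 3, the socle.** We show that a family with $N_I=M_I$ has $N_K=D_K$ for all $K$, by induction on $|K|$.

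Let $K\supsetneq I$. For each $\alpha\in K\setminus I$, the induction hypothesis gives
$$D_K/N_K\subset N_{K\setminus\{\alpha\}}/N_K\in\mathcal O^{\{\alpha\}}.$$
So $D_K/N_K\in\mathcal O^K$.

Parabolic induction is exact. Hence $D_K=U\otimes_{U(\mathfrak p_K)}D$, where $D$ is the analogous intersection of kernels for $\mathfrak l_K$. Now $D$ is a proper submodule of a highest weight $\mathfrak l_K$-module of dominant highest weight $\lambda$. So it has no finite-dimensional constituent.

The image of $D$ in $D_K/N_K$ is finitely generated and locally finite over $\mathfrak l_K$. It is therefore finite-dimensional, hence zero. As $D$ generates $D_K$, we get $N_K=D_K$.

Thus every nonzero closed subrepresentation has $N_I\ne M_I$. It therefore has the constituent $C(L(\lambda),I)=L(\lambda)^*\otimes v^\Delta_I$. This constituent occurs only once in $V_I(\lambda)$, so it is the socle.

**Part 3, the cosocle.** The module $L=\operatorname{soc}M_I$ is simple. For $\lambda=0$ this holds because $M_I$ is free of rank one over the Ore domain $U(\bar{\mathfrak n}_I)$, so any two nonzero submodules meet. The general case follows by the translation equivalence [Hu, 7.8]. Since $M_I$ is torsion free over $U(\bar{\mathfrak n}_I)$, we have $I(L)=I$.

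Any nonzero family has $N_I\ne0$, hence $N_I\supset L$. By $(*)$, $L$ is not a constituent of $N_I/N_K$. So $N_K\supset L$ for every $K$, and the constant family $L$ is the smallest nonzero family. It corresponds to the unique maximal proper closed subrepresentation. By (1), the quotient is $C(L,I)$. ∎

**Example.** In the main case, let $\mathbf G$ be split of type $A_2$, $B_2$ or $G_2$, so that $|W|=2m$ with $m=3,4,6$. Then $M(\lambda)$ is multiplicity free, and its submodules are sums of Verma modules. Write $C(w,K)$ for $C(L(w\cdot\lambda),K)$.

By Theorem C, $V_\emptyset(\lambda)$ has $4m-4$ constituents, all distinct. Its closed subrepresentations correspond to the downward closed sets of constituents for the order generated by
$$C(y,K)\le C(w,K)\quad(y\le w),\qquad C(w,K\cup\{\alpha\})\le C(w,K).$$

A chain involves at most one $w$ of each length. That element contributes at most one term if $\ell(w)\in\{0,1,m\}$, and at most two otherwise. The elements $1,s_1,s_2s_1,s_1s_2s_1,\dots$ attain these bounds. So the socle filtration has exactly $2m-1$ layers. For instance, the locally analytic Steinberg representation of $G_2(\mathbb Q_2)$ has length $20$ and Loewy length $11$.

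## References

- [AH] N. Abe, F. Herzig, *On the irreducibility of p-adic Banach principal series of p-adic reductive groups*, arXiv:2303.13287.
- [AS] K. Ardakov, T. Schmidt, *Irreducibility results for equivariant D-modules on rigid analytic spaces*, arXiv:2501.07667.
- [BQ] C. Breuil, Z. Qian, *Splitting and making explicit the de Rham complex of the Drinfeld space*, arXiv:2407.06651.
- [BW] A. Borel, N. Wallach, *Continuous cohomology, discrete subgroups, and representations of reductive groups*, 2nd ed., AMS, 2000.
- [BZ] I. Bernstein, A. Zelevinsky, *Representations of the group GL(n,F), where F is a non-archimedean local field*, Russian Math. Surveys 31 (1976).
- [Da] J.-F. Dat, *Théorie de Lubin–Tate non-abélienne et représentations elliptiques*, Invent. Math. 169 (2007).
- [Fe] C. T. Féaux de Lacroix, *Einige Resultate über die topologischen Darstellungen p-adischer Liegruppen auf unendlich dimensionalen Vektorräumen über einem p-adischen Körper*, Schriftenreihe Math. Inst. Univ. Münster, 1999.
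- [He] Y. He, *Extensions of locally analytic generalized Steinberg representations*, arXiv:2211.00476.
- [Hu] J. Humphreys, *Representations of semisimple Lie algebras in the BGG category O*, AMS, 2008.
- [Lu] G. Lusztig, *Introduction to quantum groups*, Birkhäuser, 1993.
- [O1] S. Orlik, *On extensions of generalized Steinberg representations*, J. Algebra 293 (2005).
- [O2] S. Orlik, *On some properties of the functors $\mathcal F^G_P$ from Lie algebra to locally analytic representations*, arXiv:1802.07514.
- [OSc] S. Orlik, B. Schraen, *The Jordan–Hölder series of the locally analytic Steinberg representation*, Doc. Math. 19 (2014); arXiv:1008.4910.
- [OSt] S. Orlik, M. Strauch, *On Jordan–Hölder series of some locally analytic representations*, J. Amer. Math. Soc. 28 (2015).
- [Q] Z. Qian, *On $\mathrm{Ext}^\bullet$ between locally analytic generalized Steinberg with applications*, arXiv:2512.24279.
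- [S] P. Schneider, *Nonarchimedean functional analysis*, Springer, 2002.
- [Sch] B. Schraen, *Représentations localement analytiques de $\mathrm{GL}_3(\mathbb Q_p)$*, Ann. Sci. ENS 44 (2011).
- [ST1] P. Schneider, J. Teitelbaum, *Locally analytic distributions and p-adic representation theory, with applications to $\mathrm{GL}_2$*, J. Amer. Math. Soc. 15 (2002).
- [ST2] P. Schneider, J. Teitelbaum, *Algebras of p-adic distributions and admissible representations*, Invent. Math. 153 (2003).
- [Ti] J. Tits, *Reductive groups over local fields*, Proc. Sympos. Pure Math. 33, part 1 (1979).
- [Ze] A. Zelevinsky, *Induced representations of reductive p-adic groups II*, Ann. Sci. ENS 13 (1980).
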